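\documentclass[12pt]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\FF{\mathscr{F}}
\newcommand\GG{\mathscr{G}}
\newcommand\II{\mathscr{I}}
\newcommand\KK{\mathscr{K}}
\newcommand\PP{\mathscr{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\con{\mathrm{con}}
\newcommand\ord{\mathrm{ord}}
\newcommand\an{\mathrm{an}}
\newcommand\minus{\smallsetminus}
\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}

\begin{document}

\title[Conic sheaves and polyhedral cones]
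{Finite resolutions of constructible sheaves with conical microsupport
characterize polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a real vector space is ordered by a polyhedral cone with $m$ facets,
then every o-minimally constructible derived sheaf with microsupport in
the negative polar cone has finite upset and downset resolutions.
Compact support is not needed, and the length exceeds the amplitude of
the sheaf by at most $2^m-1$.  Every subanalytic cone that is not
polyhedral carries a compactly supported constructible sheaf with no
such resolution and no conic stratification.  This strengthens a theorem
of Miller for polyhedral cones and refutes it for all others.  The
stratification conjecture of Kashiwara and Schapira, in its form with a
smaller auxiliary cone, is nevertheless proved for every cone.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
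\tableofcontents

\section{Introduction}\label{s:intro}

\subsection*{Overview and motivation}

Let $Q$ be a real vector space ordered by a cone $Q_+$.  Persistent
homology with parameters in $Q$ can be recorded as a module over the
poset $Q$ \cite{hom-alg} or as a sheaf on $Q$ with microsupport in the
negative polar cone \cite{KS18}.  Each language has its own finiteness
condition.  A sheaf is constructible when $Q$ can be cut into
well-behaved pieces on which the sheaf is constant.  A module is tame
when, in addition, there are finitely many pieces and the structure map
from any one piece to any other is constant.  It is tameness that yields
finite resolutions by indicator objects of upsets and downsets.

The main theorem of Miller's paper \cite[Theorem~4.5]{miller} asserts
that for every closed subanalytic cone with nonempty interior, a
compactly supported constructible sheaf with conical microsupport has
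such resolutions.  From it he deduces that the support has a
stratification by sets locally closed in the conic topology
\cite[Corollary~5.2]{miller}.  The present paper finds the exact range
of cones for which these statements hold, and strengthens them
throughout that range.

\subsection*{Results and proofs}

Suppose first that $Q_+$ is polyhedral, with $m$ facets.
Theorem~\ref{t:res} says that a derived sheaf with conical microsupport
is constructible in an o-minimal structure if and only if it has a
finite resolution by upsets, or by downsets, definable in that
structure.  There is no hypothesis on the support.  The resolution of a
single sheaf has length at most $2^m-1$, however complicated the sheaf
is.  The same conclusions hold for the persistent homology of any
definable filtration, in any number of parameters
(Corollary~\ref{c:ph}).

If $Q_+$ is definable but not polyhedral, all of this fails, even for a
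single sheaf with compact support (Proposition~\ref{p:counter}).  Thus
resolutions, conic stratifications, and tameness of persistent homology
each characterize polyhedral cones (Theorem~\ref{t:main}).  In
particular, Theorem~4.5 and Corollary~5.2 of \cite{miller} are false for
every nonpolyhedral cone that they cover, starting with the round cone
in $\RR^3$ (Example~\ref{e:round}).

The stratification conjecture of Kashiwara and Schapira
\cite[Conjecture~3.17]{KS17} survives.  As recorded in
\cite[Remark~5.3]{miller}, it asks for a stratification adapted to an
auxiliary cone $\lambda$ lying in the interior of $Q_+$, apart from the
origin.  That remark suggests that $\lambda$ is superfluous.  In fact
$\lambda$ cannot be dispensed with, and with it the conjecture is true
for every cone and without compact support (Corollary~\ref{c:KS}).

The positive results rest on a continuous selection property of
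definable sets (Proposition~\ref{p:soft}), proved by treating the facets
of $Q_+$ one at a time.  It is used three times: to pass from
constructibility to tameness, to encode a tame module by a grid of
dimension $2^m-1$, and to pass from complexes to the derived category.
The counterexamples come from a curve that is everywhere tangent to the
boundary of the cone but whose chords point into the interior.

\subsection*{Comparison with earlier work}

The proof of \cite[Theorem~4.5]{miller} observes that the map of stalks
$\FF_p\to\FF_q$ is locally constant as $p$ and $q$ range over two
simplices of a triangulation, and concludes that it is constant because
simplices are connected.  But the map is defined only on the set of
pairs with $p\preceq q$, which need not be connected when the simplices
are curved.  The step is sound for convex cells, so the piecewise linear
(PL) case is unaffected by this objection.  For curved cells a new
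argument is needed even when $Q_+$ is an orthant, and no result of
\cite{miller} is assumed below.

For PL sheaves and polyhedral cones, conic stratifications were
constructed in \cite[Theorem~3.17]{KS18}.  A finite stratification
without compact support is stated by Schapira
\cite[Theorem~2.22]{schapira} for sheaves constructible up to infinity.
The results here prove that statement for polyhedral cones and show that
it does not extend to other subanalytic cones.

Tameness of semialgebraic bipersistent homology is raised in the
introduction of \cite{miller} as a statement in need of proof.  Banerjee
and Basu \cite{BB} show that the structure maps of semialgebraic
multipersistence form a constructible function on the set of comparable
pairs, with complexity bounds.  Tameness demands more, namely constancy
on the products of the parts of a partition of $Q$.  Miller also raises
the problem of bounding the length of indicator resolutions of tame
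modules in terms of $Q$ alone \cite{essential}.
Theorem~\ref{t:syzygy} gives such a bound for modules with definable
constant subdivisions.  No claim is made that $2^m-1$ is optimal, and
whether $\dim Q$ suffices is left open.

Several ideas are borrowed.  Passing from a constant subdivision to a
finite poset, and pulling back resolutions from there, is Miller's
method \cite{hom-alg}.  Reducing inequalities to equalities by cutting
along a hyperplane follows the treatment of semi-monotone sets by Basu,
Gabrielov, and Vorobjov \cite[\S1]{BGV}.  Definition~\ref{d:soft} is
modeled on Michael's theory of continuous selections \cite{michael}, and
Lemma~\ref{l:compare} on elimination in oriented matroids.  The curve in
the counterexample is an instance of the Tait--Kneser nesting of
osculating curves \cite{GTT}.

\section{Syzygy theorem for definable modules}\label{s:syzygy}

Fix a field $\kk$ and an o-minimal expansion of the real field, to which
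the word \emph{definable} refers.  The main examples are the
semialgebraic sets and the structure $\RR_\an$ of globally subanalytic
sets, which contains all bounded subanalytic sets and hence all
subanalytic cones.  Cell decomposition (also in its $C^r$ form),
triangulation, and Hardt triviality are used as in \cite{vdD,vdDM}.  A
\emph{definable partition} is a finite partition into definable sets.

\begin{hyp}\label{h:cone}
$Q$ is a nonzero real vector space of finite dimension, and $Q_+$ is a
closed convex cone in $Q$ that contains no line and has nonempty
interior $Q_+^\circ$.
\end{hyp}

This is assumed throughout.  Write $p\preceq q$ if $q-p\in Q_+$ and
$p\ll q$ if $q-p\in Q_+^\circ$, and fix $e\in Q_+^\circ$.  An
\emph{upset} is a set $U$ with $U+Q_+=U$, and a \emph{downset} is the
complement of an upset.  The \emph{atoms} of a finite family of sets are
the classes of points that lie in the same members of the family.

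\begin{hyp}\label{h:poly}
In addition, $Q_+=\{q\mid \ell_1(q)\ge0,\dots,\ell_m(q)\ge0\}$ for linear
forms $\ell_1,\dots,\ell_m$.  Set $N=2^m-1$.
\end{hyp}

\subsection{Continuous selection}

Under Hypothesis~\ref{h:poly}, for disjoint subsets $I,J$ of
$[m]=\{1,\dots,m\}$ write
\[
 p\preceq_{I,J}q\quad\text{if}\quad
 \ell_i(p)\le\ell_i(q)\text{ for }i\in I
 \quad\text{and}\quad\ell_j(p)=\ell_j(q)\text{ for }j\in J.
\]
Abbreviate $\preceq_{I,\varnothing}$ to $\preceq_I$, so that
$\preceq_{[m]}$ is $\preceq$.

\begin{defn}\label{d:soft}
A pair of subsets $A'\subseteq A$ of $Q$ is \emph{$(I,J)$-soft} if it has
the following property.  Let $T$ be a metrizable space, $Z\subseteq T$ a
closed subset, and $g:T\to Q$ a continuous map such that for each
$t\in T$ some $p\in A'$ satisfies $p\preceq_{I,J}g(t)$.  Then every
continuous $r:Z\to A'$ with $r\preceq_{I,J}g$ on $Z$ extends to a
continuous $r:T\to A$ with $r\preceq_{I,J}g$ on $T$.  The pair is
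\emph{soft} if it is $(I,J)$-soft for all disjoint $I$ and $J$.
\end{defn}

\begin{remark}\label{r:path}
Softness persists when $A'$ shrinks or $A$ grows.  Taking $T=[0,1]$,
$Z=\{0,1\}$, and $g$ constant shows that for an $(I,J)$-soft pair, any
two points of $A'$ that are $\preceq_{I,J}q$ are joined by a path in $A$
all of whose points are $\preceq_{I,J}q$.
\end{remark}

\begin{prop}\label{p:soft}
Assume Hypothesis~\ref{h:poly}.  Every definable set $A\subseteq Q$ has a
definable partition such that $A'\subseteq A$ is soft for each part $A'$.
\end{prop}
\begin{proof}
By taking a common refinement it suffices to treat one pair $(I,J)$.  Use
induction on $|I|$, for all $J$ and $A$ at once.

Suppose $I=\varnothing$.  Identify $Q$ with $\RR^n$ and put
$\ell_J=(\ell_j)_{j\in J}$.  Decompose
$\{(\ell_J(p),p)\mid p\in A\}\subseteq\RR^J\times\RR^n$ into cells, with
the coordinates of $\RR^J$ coming first.  The images of the cells in $Q$
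partition $A$.  Let $A'$ be the image of a cell $C$, and let $C_k$ be the
projection of $C$ to $\RR^J\times\RR^k$.  Given $T,Z,g,r$, the map
$\ell_J\circ g$ sends $T$ into $C_0$.  Lift it successively to
$C_1,\dots,C_n=C$, each time extending the lift on $Z$ furnished by $r$.
If $C_k$ is a graph over $C_{k-1}$, the lift is forced.  Otherwise $C_k$
is a band, homeomorphic over $C_{k-1}$ to $C_{k-1}\times\RR$, and
Tietze's theorem provides the lift.  The last $n$ coordinates of the
final lift give the required extension, with values in $A'$.

Now let $i\in I$ and $I'=I\minus\{i\}$.  Three applications of the
inductive hypothesis give a definable partition of $A$ in which each
part $A_0$ begins a chain $A_0\subseteq A_1\subseteq A_2\subseteq A$ such
that
\begin{itemize}
\item $A_2\subseteq A$ is $(I',J\cup\{i\})$-soft, and
\item $A_1\subseteq A_2$ and $A_0\subseteq A_1$ are $(I',J)$-soft.
\end{itemize}
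To see that $A_0\subseteq A$ is $(I,J)$-soft, let $T,Z,g,r$ be given.
Extend $r$ to $r_1:T\to A_1$ with $r_1\preceq_{I',J}g$.  Let $T_+$ and
$T_-$ be the closed subsets of $T$ where $\ell_i\circ r_1-\ell_i\circ g$
is nonnegative and nonpositive, respectively.  Then $Z\subseteq T_-$, and
$r_1\preceq_{I,J}g$ on $T_-$.

For $t\in T_+$ choose $p\in A_0$ with $p\preceq_{I,J}g(t)$.  By
Remark~\ref{r:path}, $p$ is joined to $r_1(t)$ by a path in $A_2$ whose
points are $\preceq_{I',J}g(t)$.  Since
$\ell_i(p)\le\ell_i(g(t))\le\ell_i(r_1(t))$, some point $p'\in A_2$ of
this path satisfies $p'\preceq_{I',J\cup\{i\}}g(t)$.  Softness of
$A_2\subseteq A$ therefore extends the restriction of $r_1$ to
$T_+\cap T_-$ to a map $r_2:T_+\to A$ with $r_2\preceq_{I',J\cup\{i\}}g$.
Glue $r_1$ on $T_-$ to $r_2$ on $T_+$.
\end{proof}

\subsection{Constant subdivisions}

A \emph{$Q$-module} is a functor $q\mapsto M_q$ from the poset $Q$ to
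$\kk$-vector spaces.  For an upset or downset $S$, the \emph{upset} or
\emph{downset module} $\kk[S]$ is $\kk$ on $S$ and $0$ elsewhere, with
identity maps within $S$.

\begin{defn}\label{d:subdivision}
A \emph{subdivision} for a bounded complex $M^\bullet$ of $Q$-modules is
a finite partition of $Q$ together with, for each part $A$, a complex
$M_A^\bullet$ of finite-dimensional vector spaces and isomorphisms of
complexes $M_A^\bullet\cong M_p^\bullet$ for all $p\in A$.  For parts $A$
and $B$, each point of
\[
 R(A,B)=\{(p,q)\in A\times B\mid p\preceq q\}
\]
determines a \emph{transition map}
$M^\bullet_A\cong M^\bullet_p\to M^\bullet_q\cong M^\bullet_B$.  The
subdivision is
\begin{enumerate}
\item \emph{path-constant} if the transition map is constant along every
path in every $R(A,B)$, and
\item \emph{constant} if the transition map is constant on every
$R(A,B)$.
\end{enumerate}
As in \cite{hom-alg}, $M^\bullet$ is \emph{tame} if it has a constant
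subdivision.
\end{defn}

\begin{prop}\label{p:constant}
Under Hypothesis~\ref{h:poly}, every definable path-constant subdivision
can be refined to a definable constant subdivision.
\end{prop}
\begin{proof}
Partition each part $A$ into sets $A'$ as in Proposition~\ref{p:soft}.
Choose a cell decomposition of $Q$ compatible with all of the sets $A'$
and $A'+Q_+$.  Let $C\subseteq A'\subseteq A$ and $D\subseteq B$ be
cells, and let $(p_0,q_0)$ and $(p_1,q_1)$ lie in $R(C,D)$.  Then $D$
meets $A'+Q_+$, so $D\subseteq A'+Q_+$.  Join $q_0$ to $q_1$ by a path
$g$ in $D$.  Softness gives a path $r$ in $A$ from $p_0$ to $p_1$ with
$r\preceq g$.  Thus $(r,g)$ is a path in $R(A,B)$, and the transition
maps at its two ends agree.
\end{proof}

\subsection{Encoding by a grid of fixed dimension}

\begin{lemma}\label{l:compare}
Assume Hypothesis~\ref{h:poly} and let $\varnothing\ne I\subseteq[m]$.
Every definable set $A\subseteq Q$ has a definable partition with the
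following property.  If $A'$ is a part and $q\in Q$, and if for each
$i\in I$ some point of $A'$ is $\preceq_{I\minus\{i\}}q$, then some
$p\in A$ satisfies $p\preceq_Iq$ or $q\preceq_Ip$.
\end{lemma}
\begin{proof}
Say $I=\{1,\dots,k\}$.  Iterating Proposition~\ref{p:soft} gives a
partition in which each part $A'$ begins a chain
$A'=A_0\subseteq\dots\subseteq A_{k-1}=A$ whose consecutive pairs are
soft.  Suppose that no point of $A$ is $\preceq_Iq$.  The claim is that
for $0\le j<i\le k$ there is a point $p^{i,j}\in A_j$ with
\[
 p^{i,j}\preceq_{I\minus\{i\}}q\qquad\text{and}\qquad
 \ell_s(p^{i,j})=\ell_s(q)\ \text{ for }s\le j.
\]
Any such point has $\ell_i(p^{i,j})>\ell_i(q)$, by the supposition.

The case $j=0$ is the hypothesis.  For $0<j<i$, put
$I'=\{j+1,\dots,k\}\minus\{i\}$ and $J=\{1,\dots,j-1\}$.  Both
$p^{i,j-1}$ and $p^{j,j-1}$ are $\preceq_{I',J}q$, so they are joined by
a path of such points in $A_j$.  The function $\ell_j-\ell_j(q)$ is
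nonpositive at the first end and positive at the second.  Take $p^{i,j}$
to be a point of the path where it vanishes.  This proves the claim, and
$q\preceq_Ip^{k,k-1}$.
\end{proof}

For a finite family $\cU$ of subsets of $Q$, write $p\sqsubseteq_\cU q$
if every member of $\cU$ that contains $p$ also contains $q$.  A
\emph{grid} is a poset $G=\{0,\dots,c\}^N$ with the componentwise order.

\begin{prop}\label{p:grid}
Assume Hypothesis~\ref{h:poly}.  For every finite family $\cU$ of
definable upsets there is a definable order-preserving map $h:Q\to G$ to
a grid such that $h(p)\le h(q)$ implies $p\sqsubseteq_\cU q$.
\end{prop}
\begin{proof}
For each $I\subseteq[m]$ construct a finite family $\cU_I$ of definable
sets that are upsets for the preorder $\preceq_I$, by descending
induction on $|I|$.  Start with $\cU_{[m]}=\cU$.  Once $\cU_I$ is
complete, with $I\neq\varnothing$, apply Lemma~\ref{l:compare} to each of
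its atoms.  For each resulting part $A'$ and each $i\in I$, place the set
\begin{equation}\label{eq:shadow}
 \{q\mid p\preceq_{I\minus\{i\}}q\text{ for some }p\in A'\}
\end{equation}
in $\cU_{I\minus\{i\}}$.  Let $h_I(q)$ be the number of members of
$\cU_I$ containing $q$, and let $h=(h_I)_{I\ne\varnothing}$.  This map has
$N$ coordinates, is definable, and preserves order.

Suppose $h(p)\le h(q)$.  Then $p\sqsubseteq_{\cU_I}q$ for all $I$, by
ascending induction on $|I|$, as follows.  The case $I=\varnothing$ is
trivial, because the only upsets for $\preceq_\varnothing$ are
$\varnothing$ and $Q$.  Otherwise let $p\in A'\subseteq A$, where $A$ is
an atom of $\cU_I$ and $A'$ is one of its parts.  Each set
\eqref{eq:shadow} contains $p$, so by induction it contains $q$.
Lemma~\ref{l:compare} makes $q$ comparable under $\preceq_I$ to a point
of $A$.  Hence the subfamilies $\{U\in\cU_I\mid p\in U\}$ and
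$\{U\in\cU_I\mid q\in U\}$ are nested one way or the other.  As
$h_I(p)\le h_I(q)$, the first is contained in the second.
\end{proof}

\subsection{Syzygy theorem and persistent homology}

\begin{thm}\label{t:syzygy}
Assume Hypothesis~\ref{h:poly}.  Let $M^\bullet$ be a complex of
$Q$-modules, concentrated in degrees $[a,b]$, that has a definable
path-constant subdivision.  Then $M^\bullet$ is tame, and the following
hold.
\begin{enumerate}
\item\label{i:encode} $M^\bullet\cong h^*H^\bullet$ for a definable
order-preserving map $h:Q\to G$ to a grid and a complex $H^\bullet$ of
finite-dimensional $G$-modules in degrees $[a,b]$.
\item There are quasi-isomorphisms
$P^\bullet\to M^\bullet\to E^\bullet$, where $P^\bullet$ lies in degrees
$[a-N,b]$ and consists of finite sums of definable upset modules, and
$E^\bullet$ lies in degrees $[a,b+N]$ and consists of finite sums of
definable downset modules.
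\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{p:constant} there is a definable constant
subdivision.  Write $\phi_{AB}$ for its transition map when $R(A,B)$ is
nonempty, so $\phi_{AA}$ is the identity.  Let $\cU$ consist of the
upsets $A+Q_+$ and $Q\minus(A-Q_+)$ for all parts $A$.

Suppose $p\sqsubseteq_\cU q\sqsubseteq_\cU s$, with these points lying in
parts $A$, $B$, $C$, respectively.  Then $q\in A+Q_+$ and $q\in C-Q_+$,
so $p'\preceq q\preceq s'$ for some $p'\in A$ and $s'\in C$.  Hence
$\phi_{AB}$, $\phi_{BC}$, and $\phi_{AC}$ are defined, and
$\phi_{BC}\phi_{AB}=\phi_{AC}$.  The transition maps therefore extend
$M^\bullet$ to a functor on the preordered set $(Q,\sqsubseteq_\cU)$.
With $h$ from Proposition~\ref{p:grid}, restrict this functor to the
preorder given by $h(p)\le h(q)$, which as a category is equivalent to
the subposet $h(Q)\subseteq G$.  Left Kan extension from $h(Q)$ to $G$
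does not change the values on $h(Q)$, so it yields the complex
$H^\bullet$.

A finite-dimensional $G$-module is a $\ZZ^N$-graded module over
$\kk[x_1,\dots,x_N]$ that vanishes outside $G$.  Restricting a minimal
free resolution to $G$ shows, by Hilbert's syzygy theorem, that
finite-dimensional $G$-modules have global dimension at most $N$.  So
$H^\bullet$ has a finite projective resolution in degrees $[a-N,b]$ and a
finite injective resolution in degrees $[a,b+N]$.  The indecomposable
projectives and injectives are the modules of principal upsets and
principal downsets of $G$.  Apply the exact functor $h^*$.
\end{proof}

A \emph{definable filtration} is a definable set
$X\subseteq Q\times\RR^d$ whose fibers satisfy $X_p\subseteq X_q$
whenever $p\preceq q$.  When $Q_+$ is definable, the sublevel sets of any
definable map to $Q$ are an example.

\begin{cor}\label{c:ph}
Under Hypothesis~\ref{h:poly}, the persistent homology
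$q\mapsto H_i(X_q;\kk)$ of every definable filtration is tame.  It has
finite definable upset and downset resolutions of length at most $N$.
\end{cor}
\begin{proof}
Hardt triviality gives a definable partition of $Q$ and, for each part
$A$, a definable set $Y_A$ and a homeomorphism
$A\times Y_A\cong X\cap(A\times\RR^d)$ over $A$.  The space
$H_i(Y_A;\kk)$ has finite dimension.  The composite
$Y_A\cong X_p\subseteq X_q\cong Y_B$ is jointly continuous on
$R(A,B)\times Y_A$, so a path in $R(A,B)$ gives a homotopy.  The
subdivision is thus path-constant, and Theorem~\ref{t:syzygy} applies.
\end{proof}

\section{Sheaves, topologies, and cones}\label{s:cones}

Sheaves are sheaves of $\kk$-vector spaces, and a \emph{derived sheaf} is
an object of the bounded derived category.  Write $Q^\ord$ for $Q$ with
its ordinary topology and $Q^\con$ for $Q$ with the \emph{conic
topology}, whose open sets are the open upsets.  Closures, supports, and
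local finiteness refer to $Q^\ord$.  Let $Q_+^*$ be the cone of linear
forms that are nonnegative on $Q_+$, so the negative polar cone is
$-Q_+^*$.

\begin{thm}[{\cite[Theorem~1.5 and Corollary~1.6]{KS18}}]\label{t:KS}
Pullback along the identity $\iota:Q^\ord\to Q^\con$ is an equivalence
from derived sheaves on $Q^\con$ to derived sheaves on $Q^\ord$ with
microsupport in $Q\times(-Q_+^*)$, with quasi-inverse $R\iota_*$.  It
restricts to an equivalence between the corresponding categories of
sheaves.
\end{thm}

The objects on either side are called \emph{conic} and are identified.
Their stalks, and their cohomology over open upsets, are the same in
both topologies.  If $p\preceq q$ then every open upset containing $p$
contains $q$, so the stalks of a conic sheaf form a $Q$-module.

\begin{lemma}\label{l:stalks}
The functor from conic sheaves to $Q$-modules is fully faithful, and
every conic sheaf $\FF$ satisfies
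$\FF_q=\varinjlim_{\epsilon\downarrow0}\FF_{q-\epsilon e}$.
\end{lemma}
\begin{proof}
The formula holds because an open upset containing $q$ contains
$q-\epsilon e$ for small $\epsilon$.  For the first claim it suffices to
see that $\Gamma(U,\FF)=\varprojlim_{q\in U}\FF_q$ for each open upset
$U$.  Let $(s_q)$ be a compatible family of germs.  Given $q\in U$, pick
$p\in U$ with $p\ll q$.  A section representing $s_p$ has germ $s_{q'}$
at every point $q'$ of the conic neighborhood $p+Q_+^\circ$ of $q$.
Hence the family is a section.
\end{proof}

\begin{defn}\label{d:definable}
A sheaf on $Q^\ord$ is \emph{definable} if it is locally constant of
finite rank on each part of some definable partition.  A derived sheaf
is \emph{definable} if its cohomology sheaves are.
\end{defn}

After refining the partition to a cell decomposition, a definable sheaf
is constant on the parts.  Definable sheaves are closed under kernels,
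cokernels, and extensions.  Every sheaf definable in $\RR_\an$ is
subanalytically constructible, and the converse holds for sheaves with
compact support.

\begin{defn}\label{d:resolution}
An \emph{upset sheaf} is the constant sheaf $\kk_U$ on an open upset, and
a \emph{downset sheaf} is the constant sheaf $\kk_D$ on a closed downset,
both extended by zero.  A \emph{finite upset resolution} of a derived
sheaf is an isomorphism, in the derived category, with a bounded complex
of finite sums of upset sheaves.  It is \emph{definable} if the upsets
are.  \emph{Finite downset resolutions} are defined likewise.
\end{defn}

\begin{defn}\label{d:stratification}
A \emph{conic stratification} subordinate to a derived sheaf $\FF$ is a
locally finite family of pairwise disjoint sets, each locally closed in
$Q^\con$, such that the union of their closures is the support of $\FF$
and the cohomology sheaves of $\FF$ are locally constant of finite rank
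on each of them.
\end{defn}

The definitions in \cite{miller} ask for more: the sets must be
subanalytic, and resolutions must be given by maps of complexes.  The
weaker definitions here make the counterexamples stronger, while the
positive results keep track of the additional properties.

\begin{lemma}\label{l:atoms}
If $\FF$ has a finite upset or downset resolution, then $\FF$ is constant
of finite rank on each atom of the family of upsets or downsets that
occur.  The atoms on which $\FF$ is nonzero form a conic stratification
subordinate to $\FF$.
\end{lemma}
\begin{proof}
Any two points of $Q$ have a common upper bound and a common lower bound.
So a homomorphism between two upset sheaves, or between two downset
sheaves, acts by one and the same scalar on all stalks where both are
nonzero.  On an atom, the resolution is therefore a constant complex.
Each atom is the intersection of an open upset with a closed downset.
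\end{proof}

\section{Resolutions of constructible sheaves}\label{s:res}

\begin{prop}\label{p:complex}
Assume Hypothesis~\ref{h:poly}.  A complex $\FF^\bullet$ of definable
conic sheaves in degrees $[a,b]$ admits quasi-isomorphisms of complexes
$\PP^\bullet\to\FF^\bullet\to\mathscr{D}^\bullet$, where $\PP^\bullet$ is
a finite definable upset resolution in degrees $[a-N,b]$ and
$\mathscr{D}^\bullet$ is a finite definable downset resolution in degrees
$[a,b+N]$.
\end{prop}
\begin{proof}
Choose a cell decomposition on whose cells every $\FF^i$ is constant.  It
is a subdivision for the complex $M^\bullet$ of stalks, with
$M_A^\bullet=\Gamma(A,\FF^\bullet|_A)$.  Given $(p,q)\in R(A,B)$ and
$v\in M_A^i$, choose a section $s$ of $\FF^i$ over an open upset
containing $p$ with $s_p=v$.  For $p'\in A$ near $p$ and $q'\in B$ near
$q$, one has $s_{p'}=v$ in $M^i_A$ and $s_{q'}=s_q$ in $M^i_B$.  If
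$p'\preceq q'$, the structure map sends $s_{p'}$ to $s_{q'}$.  So the
transition map is locally constant on $R(A,B)$, and
Theorem~\ref{t:syzygy}.\ref{i:encode} gives
$M^\bullet\cong h^*H^\bullet$.

As $\epsilon$ decreases to $0$, the point $h(q-\epsilon e)$ weakly
increases in the finite poset $G$, so it has an eventual value $\pi(q)$.
The map $\pi:Q\to G$ preserves order, and
$M^\bullet\cong\pi^*H^\bullet$ by the formula in Lemma~\ref{l:stalks}.
For each upset $V\subseteq G$, the set
$\pi^{-1}(V)=h^{-1}(V)+Q_+^\circ$ is an open definable upset.  Preimages
of downsets are consequently closed definable downsets.  Pull back along
$\pi$ the projective and injective resolutions of $H^\bullet$ from the
proof of Theorem~\ref{t:syzygy}.  Their terms become the modules of
stalks of sums of upset sheaves and of downset sheaves, and all of the
maps come from maps of sheaves by Lemma~\ref{l:stalks}.
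\end{proof}

A definable conic derived sheaf is not given as a complex of sheaves that
are both definable and conic, so one more step is required.

\begin{defn}\label{d:effaceable}
A conic sheaf $\GG$ is \emph{finitely effaceable} if, for every definable
open upset $U$ and every $j>0$, each class in $H^j(U,\GG)$ vanishes on
the members of some finite cover of $U$ by definable open upsets.
\end{defn}

\begin{lemma}\label{l:efface}
Under Hypothesis~\ref{h:poly}, every definable conic sheaf $\GG$ is
finitely effaceable.
\end{lemma}
\begin{proof}
Decompose $U$ into cells $A$ on which $\GG$ is constant, and partition
each of them into sets $A'$ as in Proposition~\ref{p:soft}.  The
definable open upsets $U'=A'+Q_+^\circ$ cover $U$, because
$U=U+Q_+^\circ$.  For each $A'$, softness gives a continuous map
$r:U'\to A$ with $r(q)\preceq q$.  Define
\[
 \sigma:U'\times[0,1]\to U,\qquad \sigma(q,t)=(1-t)\,r(q)+t\,q,
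\]
which is order-preserving in $t$.  Work in the ordinary topology, and let
$f$ be the projection of $U'\times[0,1]$ to $U'$.

The restriction map
$Rf_*\sigma^{-1}\GG\to(\sigma^{-1}\GG)|_{U'\times\{0\}}$ is an
isomorphism.  Indeed, by Proposition~\ref{p:complex} it suffices to check
this when $\GG=\kk_V$ is an upset sheaf.  By proper base change, the map
on stalks at $q$ is then $R\Gamma([0,1],\kk_S)\to(\kk_S)_0$, where
$S=\{t\mid\sigma(q,t)\in V\}$.  The set $S$ is empty, or $[0,1]$, or of
the form $(t_0,1]$.  In the second case the map is the identity of $\kk$,
and in the other two cases both sides vanish.

Now let $\alpha\in H^j(U,\GG)$ with $j>0$.  The restriction of
$\sigma^*\alpha$ to $U'\times\{0\}$ is $r^*(\alpha|_A)$.  This vanishes,
since $\GG$ is constant on the cell $A$.  Hence $\sigma^*\alpha=0$, and
restricting to $U'\times\{1\}$ gives $\alpha|_{U'}=0$.
\end{proof}

\begin{thm}\label{t:res}
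Assume Hypothesis~\ref{h:poly}.  Let $\FF$ be a derived sheaf on $Q^\ord$
with microsupport in the negative polar cone and cohomology in degrees
$[a,b]$.  The following are equivalent.
\begin{enumerate}
\item $\FF$ is definable.
\item $\FF$ has a finite definable upset resolution.
\item $\FF$ has a finite definable downset resolution.
\end{enumerate}
When they hold, the upset resolution can be taken in degrees
$[a-2^m+1,\,b]$ and the downset resolution in degrees $[a,\,b+2^m-1]$.
\end{thm}
\begin{proof}
Each of (2) and (3) implies (1) by Lemma~\ref{l:atoms}.  Assume (1).  By
Proposition~\ref{p:complex}, it is enough to represent $\FF$ by a complex
of definable conic sheaves in degrees $[a,b]$.  Work on $Q^\con$, and let
``cover'' mean a finite cover by definable open upsets.

Consider an exact sequence $0\to\GG'\to\GG\to\GG''\to0$ with $\GG'$
finitely effaceable.  The long exact sequence shows that $\GG$ is
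finitely effaceable if and only if $\GG''$ is, and that every section of
$\GG''$ over a definable open upset lifts to $\GG$ on the members of a
cover.  Let $\KK^\bullet$ be a complex, bounded below, whose terms and
cohomology sheaves are finitely effaceable.  By ascending induction on
degree, its sheaves of cycles and of boundaries are finitely effaceable.
Consequently,
\begin{itemize}
\item[$(*)$] each section of the cohomology sheaf $H^i(\KK^\bullet)$ over
a definable open upset lifts to the sheaf of cycles $Z^i(\KK^\bullet)$ on
the members of a cover.
\end{itemize}

Represent $\FF$ by a complex $\II^\bullet$ of injective sheaves, bounded
below.  Construct a complex $\PP^\bullet$ of finite sums of definable
upset sheaves and a map $u:\PP^\bullet\to\II^\bullet$ by descending
induction, starting with $\PP^j=0$ for $j>b$.  Suppose that $\PP^{>i}$
and $u$ have been built so that the mapping cone $\KK^\bullet$, with
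$\KK^j=\PP^{j+1}\oplus\II^j$, is exact in degrees greater than $i$.  The
cohomology sheaves of $\KK^\bullet$ are definable, so $(*)$ applies by
Lemma~\ref{l:efface}.  By Proposition~\ref{p:complex},
$H^i(\KK^\bullet)$ is generated by finitely many sections over definable
open upsets.  After passing to covers, these lift to cycles.  This gives
a finite sum $\PP^i$ of definable upset sheaves and a map
\[
 \PP^i\to Z^i(\KK^\bullet)\subseteq\PP^{i+1}\oplus\II^i
\]
that surjects onto $H^i(\KK^\bullet)$.  Its two components define $-d$
and $u$ on $\PP^i$, and the new cone is exact in degrees at least $i$.

The resulting map $u$ is a quasi-isomorphism.  The truncation
$\tau^{\ge a}\PP^\bullet$ is a complex of definable conic sheaves in
degrees $[a,b]$ that represents $\FF$.
\end{proof}

\begin{remark}\label{r:PL}
The proof of Theorem~\ref{t:res} uses cell decomposition and linear
operations on definable sets, but never multiplication.  It therefore
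applies also to the o-minimal structure of finite unions of convex
polyhedra, where it gives PL resolutions of PL sheaves with the same
bound on length.
\end{remark}

\section{Stratifications from constructible sheaves}\label{s:strat}

\subsection{The conjecture of Kashiwara and Schapira}

In the next statement $Q_+$ need not be definable.

\begin{cor}\label{c:KS}
Assume Hypothesis~\ref{h:cone}.  Let $\lambda\subseteq Q_+$ be a closed
convex cone with nonempty interior, and suppose that either $Q_+$ is
polyhedral or $\lambda\subseteq Q_+^\circ\cup\{0\}$.  Let $\FF$ be a
subanalytically constructible derived sheaf with microsupport in the
negative polar cone of $Q_+$.  Then $\FF$ has a subordinate
stratification that is conic for $\lambda$, with subanalytic strata on
which $\FF$ is constant.  If $\FF$ has compact support, then it has
finite subanalytic upset and downset resolutions for the order defined by
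$\lambda$.
\end{cor}
\begin{proof}
There is a polyhedral cone $\Pi$ with
$\lambda\subseteq\Pi\subseteq Q_+$.  Indeed, in the second case a compact
cross-section of $\lambda$ is covered by finitely many polytopes
contained in $Q_+$, and $\Pi$ can be the cone that they generate.  The
derived sheaf $\FF$ is conic for $\Pi$, and upsets and downsets for $\Pi$
are upsets and downsets for $\lambda$.  So it suffices to treat the case
$\lambda=Q_+=\Pi$.  Use the structure $\RR_\an$.  The statement about
compact support is then a case of Theorem~\ref{t:res}.

In general, the sets
$B_z=\{q\mid z_i<\ell_i(q)\le z_i+1\text{ for all }i\}$ for $z\in\ZZ^m$
form a locally finite partition of $Q$ into bounded sets that are locally
closed in $Q^\con$.  Each $\FF\otimes\kk_{B_z}$ is conic and definable.
Theorem~\ref{t:res} and Lemma~\ref{l:atoms} partition the set of points
of $B_z$ where $\FF$ has nonzero stalk into finitely many strata of the
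desired kind.  Take all of these strata together.
\end{proof}

\subsection{Cones that are not polyhedral}

The following example shows the mechanism.  Its claims are verified, in
greater generality, in the next proof.

\begin{example}\label{e:round}
Let $Q$ be the space of real polynomials in $t$ of degree at most $2$,
and let $Q_+$ be the round cone of those that are nonnegative on $\RR$.
Put $X_q=\{t\in[-1,1]\mid q(t)>t^3\}$.  The Taylor polynomials
$c_s=t^3-(t-s)^3$ of $t^3$ satisfy $c_s\ll c_{s'}$ for $s<s'$.  When
$|s|<1$ the set $X_q$ is connected for $q=c_s$, but it is disconnected
for some $q$ arbitrarily near $c_s$.  So the dimension of $H_0(X_q)$
oscillates arbitrarily often along increasing chains in a bounded region.
\end{example}

\begin{prop}\label{p:counter}
Assume Hypothesis~\ref{h:cone}, with $Q_+$ definable and not polyhedral.
\begin{enumerate}
\item There is a definable filtration whose persistent homology in degree
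$0$ is not tame.
\item There is a compactly supported definable conic sheaf that has no
subordinate conic stratification.  Hence it has no finite upset
resolution and no finite downset resolution.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: a curved arc in the dual cone.}  Choose $\eta$ in the
interior of $Q_+^*$ and write $Q^*=W\oplus\RR\eta$.  Then
$Q_+^*=\{w+\tau\eta\mid\tau\ge\mu(w)\}$ for a definable, convex,
positively homogeneous function $\mu:W\to\RR$.  This function is $C^3$ on
finitely many open cells with dense union.  If its Hessian vanished on
all of them, $\mu$ would be the maximum of finitely many affine
functions, so $Q_+^*$ and $Q_+$ would be polyhedral.  Thus there are
$x\neq0$ and $v$ in $W$ such that $\mu$ is $C^3$ near $x$ and
$\psi(t)=\mu(x+tv)$ has $\psi''(0)>0$.  By homogeneity, $x$ and $v$ are
linearly independent.

Put $\kappa(s)=6s/\psi''(s)$, so that $\kappa'(0)>0$.  Fix $\delta>0$ so
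small that $\mu$ is $C^3$ near $x+sv$, with $\psi''(s)>0$ and
$\kappa'(s)>0$, for all $|s|\le\delta$.  Let $V$ be the
$3$-dimensional space of functions on $[-\delta,\delta]$ with basis
$1,t,\psi$.  Define a linear surjection $Q\to V$ by
\[
 q\longmapsto\hat q,\qquad \hat q(t)=x(q)+t\,v(q)+\psi(t)\,\eta(q).
\]
Let $C$ be the image of $Q_+$, so the interior $C^\circ$ is the image of
$Q_+^\circ$.  Since $x+tv+\psi(t)\eta\in Q_+^*$, the functions in $C$ are
nonnegative.  Therefore
\[
 X_q=\{t\in[-\delta,\delta]\mid\hat q(t)>t^3\}
\]
is a definable filtration.

\emph{Step 2: an increasing curve.}  For $|s|\le\delta$ put
\[
 b_s(t)=\psi(t)-\psi(s)-\psi'(s)(t-s),
\]
which is positive for $t\ne s$.  The linear form
$w+\tau\eta\mapsto\tau-d\mu_{x+sv}(w)$ on $Q^*$ is nonnegative on
$Q_+^*$, because $\mu\ge d\mu_{x+sv}$.  It is thus an element of $Q_+$,
and its image in $V$ is $b_s$ by Euler's relation.  Hence $b_s\in C$.
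Since $\partial_sb_s(t)=-\psi''(s)(t-s)$, the functions $b_s$ for $s$ in
any open interval span $V$.  Define $c_s\in V$ by
\[
 c_s(t)=s^3+3s^2(t-s)+\kappa(s)\,b_s(t).
\]
Differentiating gives $\partial_sc_s=\kappa'(s)\,b_s$, and clearly
$c_t(t)=t^3$.  Consequently
\begin{equation}\label{eq:curve}
 c_{s'}-c_s=\int_s^{s'}\!\kappa'(u)\,b_u\,du
 \qquad\text{and}\qquad
 c_s(t)-t^3=\int_t^s\!\kappa'(u)\,b_u(t)\,du.
\end{equation}
If $s<s'$, then every nonzero linear form on $V$ that is nonnegative on
$C$ is positive on the first integral.  So $c_{s'}-c_s\in C^\circ$.

\emph{Step 3: oscillating chains.}  Let $|s|<\delta$.  By
\eqref{eq:curve}, $c_s(t)-t^3$ has the sign of $s-t$, so $X_q$ is the
interval $[-\delta,s)$ when $\hat q=c_s$.  Next let
$\hat q(t)=c_s(t)+\epsilon(t-s)$ with $\epsilon>0$ small.  Then
$\hat q(t)-t^3$ is positive at $-\delta$, and it vanishes at $s$ with
derivative $\epsilon$.  It therefore takes a positive, a negative, and a
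positive value in that order.  Hence $X_{q'}$ has at least two components
for all $q'$ near $q$.

Fix $q_0$ with $\hat q_0=c_{-\delta}$, and set
\[
 B=\{q\mid q_0\ll q\text{ and }\eta(q)\le\kappa(\delta)\}.
\]
This definable set is locally closed in $Q^\con$, and it is bounded
because $\eta$ is interior to $Q_+^*$.  Given $k\ge1$, choose
$-\delta=s_0<s_1<\dots<s_{2k}=\delta$.  Put $y_i=c_{s_i}$ for even $i$
and $y_i=c_{s_i}+\epsilon(t-s_i)$ for odd $i$.  For small $\epsilon>0$
all differences $y_{i+1}-y_i$ lie in $C^\circ$.  Lifting them to
$Q_+^\circ$ gives points $q_0\ll q_1\ll\dots\ll q_{2k}$ with
$\hat q_i=y_i$.  As $\eta(q_{2k})=\kappa(\delta)$, the points
$q_1,\dots,q_{2k-1}$ are interior to $B$.  For these points,
\begin{equation}\label{eq:chain}
 \begin{aligned}
 \dim H_0(X_q)&\ge2\quad\text{for all $q$ near $q_i$, if $i$ is odd},\\
 \dim H_0(X_{q_i})&=1\quad\text{if $i$ is even}.
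 \end{aligned}
\end{equation}

Suppose that $q\mapsto H_0(X_q)$ had a constant subdivision with fewer
than $k$ parts.  Then $q_i$ and $q_j$ would share a part for some odd
$i<j$, so $H_0(X_{q_i})\to H_0(X_{q_j})$ would be an isomorphism.  But
this map factors through $H_0(X_{q_{i+1}})$, contrary to
\eqref{eq:chain}.  Since $k$ is arbitrary, this proves (1).

\emph{Step 4: the sheaf.}  For $-\delta\le t\le t'\le\delta$, the set
$U_{t,t'}=\{q\mid[t,t']\subseteq X_q\}$ is an open upset.  Let $\GG$ be
the cokernel of the map of conic sheaves
\[
 \bigoplus_{t<t'}\kk_{U_{t,t'}}\longrightarrow\bigoplus_t\kk_{U_{t,t}}
\]
that sends the generator indexed by $(t,t')$ to the difference
$[t']-[t]$ of the generators indexed by $t'$ and $t$.  Its stalk at $q$
is $H_0(X_q)$.

To see that $\GG$ is definable, take a cell decomposition of
$Q\times\RR$ compatible with $X$.  Over each cell $A\subseteq Q$ there
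are continuous functions $t_1,\dots,t_d:A\to\RR$ that pick one point from
each component of $X_q$.  The set $X$ is open in
$Q\times[-\delta,\delta]$, so for $q'\in A$ near $q\in A$ the points
$t_i(q)$ and $t_i(q')$ lie in the same component of $X_{q'}$.  Thus the
maps $q\mapsto[t_i(q)]$ are sections of $\GG|_A$, and they trivialize it.
It follows that $\FF=\GG\otimes\kk_B$ is a definable conic sheaf with
compact support.

Suppose that $\FF$ has a subordinate conic stratification.  By
compactness the number of strata is finite; take $k$ larger than this
number.  The union of the strata is dense in the support, which by
\eqref{eq:chain} contains a neighborhood of $q_i$ for each odd $i$.  So
these $k$ points can be moved slightly into strata without disturbing
the relations $\ll$ or \eqref{eq:chain}.  Then $q_i$ and $q_j$ lie in the
same stratum for some odd $i<j$.  That stratum is the intersection of an
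upset with a downset, so it contains the segment from $q_i$ to $q_{i+1}$.
But $\FF$ is not locally constant on this segment, since its stalks at
the two ends have different dimensions.  This contradiction and
Lemma~\ref{l:atoms} prove (2).
\end{proof}

\subsection{Characterization of polyhedral cones}

\begin{thm}\label{t:main}
Assume Hypothesis~\ref{h:cone}, with $Q_+$ definable.  The following are
equivalent.
\begin{enumerate}
\item $Q_+$ is polyhedral.
\item Every definable conic derived sheaf has a finite definable upset
resolution.
\item Every definable conic derived sheaf has a finite definable downset
resolution.
\item Every definable conic derived sheaf has a subordinate conic
stratification.
\item The persistent homology of every definable filtration is tame.
\end{enumerate}
The equivalence remains true if any of (2), (3), and (4) is restricted to
single sheaves with compact support.
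\end{thm}
\begin{proof}
Condition (1) implies the others by Theorem~\ref{t:res},
Lemma~\ref{l:atoms}, and Corollary~\ref{c:ph}.  If (1) fails, then so do
all of the others, including their restricted forms, by
Proposition~\ref{p:counter}.
\end{proof}

\begin{remark}
In the structure $\RR_\an$, Theorem~\ref{t:main} covers every cone
allowed in \cite{miller}, and the sheaf in Proposition~\ref{p:counter} is
subanalytically constructible.  It also shows that for a nonpolyhedral
subanalytic cone one cannot take $\lambda=Q_+$ in Corollary~\ref{c:KS}.
\end{remark}

\begin{thebibliography}{BGV13}

\bibitem[BB24]{BB}
A.~Banerjee and S.~Basu, \emph{Complexity and speed of semi-algebraic
multi-persistence}, arXiv:2407.13586.

\bibitem[BGV13]{BGV}
S.~Basu, A.~Gabrielov, and N.~Vorobjov, \emph{Monotone functions and
maps}, RACSAM \textbf{107} (2013), 5--33; arXiv:1201.0491.

\bibitem[Dri98]{vdD}
L.~van den Dries, \emph{Tame topology and o-minimal structures}, London
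Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

\bibitem[DM96]{vdDM}
L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal
structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem[GTT13]{GTT}
\'E.~Ghys, S.~Tabachnikov, and V.~Timorin, \emph{Osculating curves:
around the Tait--Kneser theorem}, Math. Intelligencer \textbf{35} (2013),
61--66.

\bibitem[KS17]{KS17}
M.~Kashiwara and P.~Schapira, \emph{Persistent homology and microlocal
sheaf theory}, preprint version, arXiv:1705.00955v3.

\bibitem[KS18]{KS18}
M.~Kashiwara and P.~Schapira, \emph{Persistent homology and microlocal
sheaf theory}, J. Appl. Comput. Topol. \textbf{2} (2018), 83--113.

\bibitem[Mic56]{michael}
E.~Michael, \emph{Continuous selections.~II}, Ann. of Math. \textbf{64}
(1956), 562--580.

\bibitem[Mil20a]{hom-alg}
E.~Miller, \emph{Homological algebra of modules over posets},
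arXiv:2008.00063.

\bibitem[Mil20b]{essential}
E.~Miller, \emph{Essential graded algebra over polynomial rings with real
exponents}, arXiv:2008.03819.

\bibitem[Mil23]{miller}
E.~Miller, \emph{Stratifications of real vector spaces from constructible
sheaves with conical microsupport}, J. Appl. Comput. Topol. \textbf{7}
(2023); arXiv:2008.00091, version dated 22 January 2023.

\bibitem[Sch20]{schapira}
P.~Schapira, \emph{Constructible sheaves and functions up to infinity},
arXiv:2012.09652.

\end{thebibliography}

\end{document}
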